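\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\g{{\mathbf g}}
\def\e{{\boldsymbol e}}
\def\n{{\boldsymbol n}}
\def\x{{\boldsymbol x}}
\def\bv{{\boldsymbol v}}
\def\br{{\boldsymbol r}}
\def\btau{{\boldsymbol\tau}}
\def\grad{\boldsymbol{\nabla}}
\def\O{\Omega}
\def\sig{\sigma}
\def\eps{\epsilon}
\def\wh#1{\widehat{#1}}
\def\bbB{{\mathbb B}}
\def\bbI{{\mathbb I}}
\def\bbJ{{\mathbb J}}
\def\bbP{{\mathbb P}}
\def\Ee{\mathcal{E}}
\def\Ff{\mathcal{F}}
\def\Gg{\mathcal{G}}
\def\Tt{\mathcal{T}}
\def\dt{{\Delta t}}

\begin{document}

\title[A weighted contraction for the Richards equation]{Newton's method for the
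parametrized Richards equation: a short proof by weighted contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenner and Canc\`es studied an implicit Finite Volume scheme for the Richards
equation whose unknown is a non-degenerate parameter along the
pressure--saturation graph. They showed that the scheme is well posed, that its
Jacobian matrix is uniformly invertible, and that Newton's method has local
quadratic convergence. We derive these results from one inequality: a relaxation
step for the scheme is a strict contraction in an $\ell^1$ norm weighted by an
explicit quadratic function of the depth. The proof uses no energy estimate, no
topological degree and no path in the mesh. Our bound on the inverse Jacobian is
explicit and depends neither on gravity nor on the mobility. In the $L^1$ norm,
it is also independent of the mesh size on regular meshes.
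\end{abstract}

\maketitle

{\small {\bf Keywords.}
Richards equation, Finite Volumes, Newton's method, weighted contraction
\vspace{5pt}

{\bf AMS subject classification.}
65M08, 65M22, 65H10, 76S05
}

\section{Introduction}

\subsection{Motivations and earlier work}

An implicit scheme for a nonlinear parabolic equation produces an algebraic
system
\be\label{eq:syst}
\Ff_n(\btau^n)=\mathbf 0
\ee
at each time step. To justify solving it by Newton's method, one needs a solution
to exist and the Jacobian matrix to be invertible around it. When the equation
degenerates, neither the accumulation term nor the diffusion term guarantees this
by itself.

A standard example is the Richards equation for water in an unsaturated soil,
\be\label{eq:Richards}
\partial_t \overline s-\grad\cdot\big(\lambda(\overline s)(\grad\overline p-\g)\big)=0,
\qquad \overline s=S(\overline p)\qquad\text{in }\O\times(0,T).
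\ee
Here $\O\subset\R^d$ is a bounded polyhedral open set, $\overline s\in[0,1]$ is
the saturation, $\overline p$ is the pressure and $\g\in\R^d$ is the constant
gravity vector. The mobility $\lambda$ and the retention law $S$ are
nondecreasing. The initial saturation is given, as is the pressure on
$\partial\O$. The diffusion degenerates where the soil is dry, and the
accumulation term degenerates where it is saturated. Weak solutions are studied
in~\cite{AL83,Otto96}.

Brenner and Canc\`es~\cite{BC17} take as unknown a parameter along the graph of
$S$, and discretize by two-point Finite Volumes. Their main result has three
parts, which we number as in the arXiv version of July 2016.
\begin{enumerate}
\item[(a)] The system~\eqref{eq:syst} has exactly one solution, and this solution
lies in the physical range \cite[Proposition 2.9]{BC17}.
\item[(b)] The Jacobian matrix of $\Ff_n$ and its inverse are bounded in the
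matrix $1$-norm, uniformly in the unknown \cite[Proposition 3.7]{BC17}.
\item[(c)] Newton's method converges locally, at a quadratic rate if $\Ff_n$ is
$C^2$ \cite[\S3 and Corollary 3.8]{BC17}.
\end{enumerate}
Their proof of (a) combines an $L^1$ contraction principle, a minimum principle,
a discrete energy estimate and the topological degree. For (b), they connect each
column of the Jacobian matrix to a strictly dominant one by a path in the mesh,
and propagate an estimate along this path. This is a quantitative form of the
chain condition of~\cite{SC74}, and its constant is exponential in the length of
the path.

Among later works, \cite{BCET21} treats a related scheme in heterogeneous media,
again by energy estimates and monotonicity. Monotone convergence of Newton's
method for concave nonlinearities is studied in~\cite{Bre20}. Linear iterations
for the parametrized problem, kept continuous in space, are analyzed
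in~\cite{JMP25}. A maximum norm contraction is obtained in~\cite{GW26} for a
scheme with lagged mobility and with $S'$ bounded away from zero.

Our purpose is to prove (a), (b) and (c) together, from a single computation of
column sums. Apart from calculus, the only result that we quote is Banach's fixed
point theorem.

\subsection{The parametrization and the weight}\label{ssec:param}

Following~\cite{BC17}, describe the graph of $S$ by $\overline s=s(\tau)$ and
$\overline p=p(\tau)$ for $\tau>\tau_\star$, where $\tau_\star\ge-\infty$
corresponds to the dry state. Let $u$ be a primitive of $\lambda(s)p'$. If
$\tau_\star$ is finite, $s$ and $u$ are extended continuously to $\R$ with $s=0$
and $u'=1$ on $(-\infty,\tau_\star)$. Equation~\eqref{eq:Richards} becomes
$$
\partial_t s(\tau)+\grad\cdot\big(\lambda(s(\tau))\g-\grad u(\tau)\big)=0,
\qquad \tau=\tau_D\ge\tau_\star\quad\text{on }\partial\O\times(0,T].
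$$
Of the assumptions made in~\cite{BC17} on the nonlinearities, we keep only the
following. The functions $\lambda:[0,1]\to\R_+$, $s:\R\to[0,1]$ and $u:\R\to\R$
are nondecreasing and Lipschitz continuous, $\lambda(0)=0$, $s(\tau_\star)=0$ if
$\tau_\star$ is finite, and
\be\label{eq:nondeg}
0<\alpha_\star\le\max(s',u')\le\alpha^\star\qquad\text{a.e. in }\R.
\ee

The idea of the proof is visible before discretizing in space. Linearize one
implicit Euler step. The formal adjoint of the resulting operator is
$$
w\ \longmapsto\ s'(\tau)\,w-\dt\,(\lambda\circ s)'(\tau)\,\g\cdot\grad w
-\dt\,u'(\tau)\,\grad\cdot\grad w ,
$$
in which no derivative falls on the coefficients. Suppose that $w\ge1$, that
$\g\cdot\grad w\le0$ and that $-\dt\,\grad\cdot\grad w\ge1$. Then this expression
is at least $s'(\tau)+u'(\tau)\ge\alpha_\star$, wherever the dry and saturated
regions may be. A suitable concave parabola in the depth has these three
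properties, and we shall see that it has their discrete counterparts on every
admissible mesh.

The general devices behind this argument are classical. Quadratic comparison
functions for difference schemes go back to Gerschgorin~\cite{Ger30}. Inverses
are bounded by weighted diagonal dominance in~\cite{Var76}, and superharmonic
weights are used in the $L^1$ theory of the porous medium equation~\cite{Vaz07}.
For the link between order preservation and $L^1$ contraction, see~\cite{CT80}.
For the solution of monotone schemes by a contractive relaxation step,
see~\cite{Obe06}. Our contribution is the observation that one explicit weight
handles upwind gravity and two-point diffusion at once, for all values of the
unknown. We do not know of an earlier use of it for this scheme.

\subsection{Outline of the paper}

Section~\ref{sec:scheme} recalls the scheme, constructs the weight
(Lemma~\ref{lem:weight}) and establishes the contraction inequality
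(Lemma~\ref{lem:key}). Statement (a) is Proposition~\ref{prop:existence}.
Statements (b) and (c) are Proposition~\ref{prop:Jac} and
Corollary~\ref{coro:Newton}, in \S\ref{ssec:Jac}. In \S\ref{ssec:inexact} we also
recover the estimate of~\cite{BC17} for inexact solves, with a smaller constant.
Since the scheme and the solver are unchanged, we refer to~\cite[\S4]{BC17} for
numerical experiments.

\section{The Finite Volume scheme}\label{sec:scheme}

\subsection{Discretization of space and time}

We use the usual meshes for two-point fluxes~\cite{EGH00}, as in~\cite{BC17}.

\begin{Def}[admissible mesh]
The set $\overline\O$ is the union of the closures of finitely many disjoint open
convex polyhedral cells $K\in\Tt$, with measures $m_K$ and centers $\x_K\in K$.
The boundary of $K$ is divided into finitely many flat edges $\sig\in\Ee_K$, with
measures $m_\sig>0$ and outward unit normals $\n_{K,\sig}$. Either $\sig$ is the
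interface $K|L$ with another cell $L$, and we set $\x_{K,\sig}=\x_L$, or
$\sig\subset\partial\O$, and $\x_{K,\sig}$ is a point of $\sig$. In both cases we
require the orthogonality condition
\be\label{eq:ortho}
\x_{K,\sig}-\x_K=d_\sig\,\n_{K,\sig}\qquad\text{with }d_\sig>0 .
\ee
\end{Def}

We set $A_\sig=m_\sig/d_\sig$, $H={\rm diam}\,\O$ and
\be\label{eq:kappa}
\kappa=\min_{K\in\Tt}\ \min_{|\e|=1}\ \frac1{m_K}\sum_{\sig\in\Ee_K}
m_\sig d_\sig\,(\e\cdot\n_{K,\sig})^2 .
\ee
The normals of a bounded polyhedron span $\R^d$, so $\kappa>0$. For
$\bv\in\R^\Tt$, let
$$
\|\bv\|=\sum_{K\in\Tt}m_K|v_K|,\qquad \|\bv\|_1=\sum_{K\in\Tt}|v_K| .
$$
The first is the $L^1(\O)$ norm of the piecewise constant function defined by
$\bv$. The same symbols denote the subordinate matrix norms, which differ by at
most the factor $\mu=\max_K m_K/\min_K m_K$. Inequalities between vectors are
componentwise. The times $0=t^0<\dots<t^N=T$ are arbitrary, and
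$\dt^n=t^n-t^{n-1}$.

\subsection{The implicit scheme and its increments}

Fix $n\ge1$ and $\btau^{n-1}\in\R^\Tt$. For $\btau\in\R^\Tt$, let
$\tau_{K,\sig}=\tau_L$ if $\sig=K|L$, and $\tau_{K,\sig}=\tau_D(\x_{K,\sig},t^n)$
if $\sig\subset\partial\O$. Write $g_{K,\sig}^\pm=\max(\pm\g\cdot\n_{K,\sig},0)$.
The scheme of~\cite{BC17} is the system~\eqref{eq:syst} with
$\Ff_n=(f_K)_{K\in\Tt}$, where
\begin{align*}
f_K(\btau)&=s(\tau_K)-s(\tau_K^{n-1})
+\frac{\dt^n}{m_K}\sum_{\sig\in\Ee_K}F_{K,\sig}(\btau),\\
F_{K,\sig}(\btau)&=m_\sig\big(g_{K,\sig}^+\lambda(s(\tau_K))
-g_{K,\sig}^-\lambda(s(\tau_{K,\sig}))\big)
+A_\sig\big(u(\tau_K)-u(\tau_{K,\sig})\big).
\end{align*}

Given $\btau,\wh\btau\in\R^\Tt$, let $a_K$, $b_K$ and $c_K$ be the difference
quotients of $s$, $u$ and $\lambda\circ s$ between $\tau_K$ and $\wh\tau_K$. If
$\tau_K=\wh\tau_K$, take $(a_K,b_K,c_K)=(\alpha_\star,0,0)$.
Integrating~\eqref{eq:nondeg} gives
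\be\label{eq:abc}
a_K,b_K\in[0,\alpha^\star],\qquad
c_K\in[0,\alpha^\star\|\lambda'\|_\infty],\qquad a_K+b_K\ge\alpha_\star .
\ee
Put $\bv=\btau-\wh\btau$ and
$$
q_{K,\sig}=m_\sig g_{K,\sig}^+c_K+A_\sig b_K\ge0 .
$$
For $\sig=K|L$ we have $g_{K,\sig}^-=g_{L,\sig}^+$, so
$F_{K,\sig}(\btau)-F_{K,\sig}(\wh\btau)=q_{K,\sig}v_K-q_{L,\sig}v_L$. On a
boundary edge, this difference is $q_{K,\sig}v_K$. Therefore
\be\label{eq:secant}
\Ff_n(\btau)-\Ff_n(\wh\btau)=\bbB\,(\btau-\wh\btau),
\ee
where all entries of $\bbB$ vanish except possibly
\be\label{eq:B}
B_{KK}=a_K+\frac{\dt^n}{m_K}\sum_{\sig\in\Ee_K}q_{K,\sig},\qquad
B_{LK}=-\frac{\dt^n}{m_L}\,q_{K,\sig}\quad\text{for }\sig=K|L .
\ee
By~\eqref{eq:abc}, the diagonal entries are at most
$$
\Lambda=\alpha^\star\max_{K\in\Tt}\Big(1+\frac{\dt^n}{m_K}\sum_{\sig\in\Ee_K}
\big(m_\sig g_{K,\sig}^+\|\lambda'\|_\infty+A_\sig\big)\Big).
$$

\subsection{Existence and uniqueness of the discrete solution}

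Choose a unit vector $\e$ with $\g=|\g|\e$. Define the depth
$z:\overline\O\to[0,H]$ and the weight $w$ by
$$
z(\x)=\e\cdot\x-\min_{\boldsymbol y\in\overline\O}\e\cdot\boldsymbol y,\qquad
w(\x)=1+\frac{H^2-z(\x)^2}{\kappa\,\dt^n}.
$$
Their values at $\x_K$ and $\x_{K,\sig}$ are written $z_K,w_K$ and
$z_{K,\sig},w_{K,\sig}$. On $\overline\O$ we have
\be\label{eq:W}
1\le w\le W:=1+\frac{H^2}{\kappa\,\dt^n}.
\ee
Thus $\|\bv\|_w=\sum_K m_Kw_K|v_K|$ is a norm, and $\|\bv\|_w\le W\|\bv\|$.

\begin{lem}\label{lem:weight}
For every $K\in\Tt$,
$$
g_{K,\sig}^+(w_K-w_{K,\sig})\ge0\quad\forall\sig\in\Ee_K,
\qquad\text{and}\qquad
\dt^n\sum_{\sig\in\Ee_K}A_\sig(w_K-w_{K,\sig})\ge m_K .
$$
\end{lem}
\begin{proof}
By~\eqref{eq:ortho}, $z_{K,\sig}=z_K+d_\sig\,\e\cdot\n_{K,\sig}$, so
$$
\kappa\,\dt^n\,(w_K-w_{K,\sig})=z_{K,\sig}^2-z_K^2
=2z_Kd_\sig\,\e\cdot\n_{K,\sig}+d_\sig^2(\e\cdot\n_{K,\sig})^2 .
$$
If $g_{K,\sig}^+>0$, then $\e\cdot\n_{K,\sig}>0$ and the right-hand side is
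positive. This is the first claim. Now multiply by $A_\sig=m_\sig/d_\sig$ and sum
over $\sig\in\Ee_K$. The linear terms cancel, since
$\sum_\sig m_\sig\n_{K,\sig}=\mathbf 0$. The quadratic terms add up to at least
$\kappa m_K$ by~\eqref{eq:kappa}.
\end{proof}

\begin{lem}\label{lem:key}
Let $\bbB$ be given by~\eqref{eq:B}, with any coefficients
satisfying~\eqref{eq:abc}. Then $\bbP=\bbI-\Lambda^{-1}\bbB$ has nonnegative
entries, and
\be\label{eq:key}
\|\bbP\bv\|_w\le\|\bv\|_w-\frac{\alpha_\star}{\Lambda}\|\bv\|,
\qquad\forall\bv\in\R^\Tt .
\ee
\end{lem}
\begin{proof}
The entries of $\bbP$ are nonnegative because $B_{KK}\le\Lambda$ and $B_{LK}\le0$
for $L\ne K$. By~\eqref{eq:B},
\begin{multline}\label{eq:column}
\sum_{L\in\Tt}m_Lw_LB_{LK}=m_Kw_Ka_K
+\dt^n\sum_{\sig\in\Ee_K}q_{K,\sig}(w_K-w_{K,\sig})\\
+\dt^n\sum_{\sig\in\Ee_K,\ \sig\subset\partial\O}q_{K,\sig}w_{K,\sig}.
\end{multline}
On the right-hand side, the first term is at least $m_Ka_K$, the second is at
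least $m_Kb_K$ by Lemma~\ref{lem:weight}, and the third is nonnegative. The total
is therefore at least $\alpha_\star m_K$, and
\[
\|\bbP\bv\|_w\le\sum_{K}|v_K|\sum_{L}m_Lw_LP_{LK}
\le\sum_{K}m_K\Big(w_K-\frac{\alpha_\star}{\Lambda}\Big)|v_K| . \qedhere
\]
\end{proof}

\begin{prop}\label{prop:existence}
For every $\btau^{n-1}\in\R^\Tt$, the scheme~\eqref{eq:syst} has exactly one
solution $\btau^n\in\R^\Tt$. It satisfies $\tau_K^n\ge\tau_\star$ in every cell.
\end{prop}
\begin{proof}
The solutions are the fixed points of
$\Gg(\btau)=\btau-\Lambda^{-1}\Ff_n(\btau)$. By~\eqref{eq:secant},
$\Gg(\btau)-\Gg(\wh\btau)=\bbP(\btau-\wh\btau)$ with $\bbP$ as in
Lemma~\ref{lem:key}. Hence $\Gg$ preserves the order, and
$$
\|\Gg(\btau)-\Gg(\wh\btau)\|_w
\le\Big(1-\frac{\alpha_\star}{\Lambda W}\Big)\|\btau-\wh\btau\|_w .
$$
Banach's theorem gives a unique fixed point.

Suppose that $\tau_\star$ is finite, and let $\btau_\star$ be the constant vector
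with this value. Since $s(\tau_\star)=0$, $\lambda(0)=0$ and
$\tau_D\ge\tau_\star$, all the fluxes $F_{K,\sig}(\btau_\star)$ are nonpositive
and $\Ff_n(\btau_\star)\le\mathbf 0$. Thus $\Gg(\btau_\star)\ge\btau_\star$. The
closed set $\{\btau\ge\btau_\star\}$ is then invariant under $\Gg$, so it contains
the fixed point.
\end{proof}

\section{About Newton's method}\label{sec:Newton}

Let $\bbJ(\btau)$ denote the Jacobian matrix of $\Ff_n$. Starting from a guess
$\btau^{n,0}$, usually $\btau^{n-1}$, Newton's method computes
\be\label{eq:Newton}
\btau^{n,k+1}=\btau^{n,k}-\bbJ(\btau^{n,k})^{-1}\Ff_n(\btau^{n,k}),\qquad k\ge0 .
\ee

\subsection{Uniform non-degeneracy and local convergence}\label{ssec:Jac}

\begin{prop}\label{prop:Jac}
At every $\btau\in\R^\Tt$ where $\Ff_n$ is differentiable, $\bbJ(\btau)$ is
invertible and
$$
\|\bbJ(\btau)\|\le2\Lambda,\qquad
\|\bbJ(\btau)^{-1}\|\le\frac W{\alpha_\star}
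=\frac1{\alpha_\star}\Big(1+\frac{H^2}{\kappa\,\dt^n}\Big).
$$
Consequently,
$$
\|\bbJ(\btau)\|_1\le C_2:=2\mu\Lambda,\qquad
\|\bbJ(\btau)^{-1}\|_1\le C_3:=\mu W/\alpha_\star .
$$
The constant $C_2$ depends only on $\alpha^\star$, $\g$, $\|\lambda'\|_\infty$,
$\dt^n$ and the mesh. The constant $C_3$ depends only on $\alpha_\star$, $\dt^n$
and the mesh.
\end{prop}
\begin{proof}
Let $\bbB$ be as in Lemma~\ref{lem:key}. By~\eqref{eq:key} and the triangle
inequality,
$$
\alpha_\star\|\bv\|\le\Lambda\big(\|\bv\|_w-\|\bbP\bv\|_w\big)
\le\|\bbB\bv\|_w\le W\|\bbB\bv\| .
$$
Also, $\sum_L m_L|B_{LK}|\le2m_KB_{KK}\le2\Lambda m_K$ by~\eqref{eq:B}. Hence
\be\label{eq:twosided}
\frac{\alpha_\star}W\|\bv\|\le\|\bbB\bv\|\le2\Lambda\|\bv\|,
\qquad\forall\bv\in\R^\Tt .
\ee
By~\eqref{eq:secant}, the quotient $(\Ff_n(\btau+t\bv)-\Ff_n(\btau))/t$ equals
$\bbB\bv$ for such a matrix. Letting $t\to0$ gives~\eqref{eq:twosided} for
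$\bbJ(\btau)$.
\end{proof}

The statement of \cite[Proposition 3.7]{BC17} allows $C_3$ to depend on
$\alpha^\star$ as well, and the constant produced by the proof there also involves
$\g$ and $\|\lambda'\|_\infty$.

Local convergence now follows by the usual argument~\cite{OR70}, which we include.
Both regularity conditions below hold when $\Ff_n\in C^2$, as is assumed
in~\cite[\S3]{BC17}.

\begin{coro}[local quadratic convergence]\label{coro:Newton}
Suppose that $\Ff_n$ is $C^1$ near $\btau^n$. There is $\rho>0$ such that, if
$\|\btau^{n,0}-\btau^n\|\le\rho$, the iterates~\eqref{eq:Newton} are well defined
and converge to $\btau^n$. If moreover $\bbJ$ is $M$-Lipschitz on the closed ball
of center $\btau^n$ and radius $\rho$, then
$$
\|\btau^{n,k+1}-\btau^n\|\le\frac{WM}{2\alpha_\star}\,\|\btau^{n,k}-\btau^n\|^2,
\qquad\forall k\ge0 .
$$
\end{coro}
\begin{proof}
Choose $\rho$ so that $\Ff_n$ is $C^1$ on this ball and
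$\|\bbJ(\btau)-\bbJ(\wh\btau)\|\le\alpha_\star/(2W)$ for all $\btau,\wh\btau$ in
it. Let $\br^k=\btau^{n,k}-\btau^n$. If $\|\br^k\|\le\rho$, then
$$
\br^{k+1}=\bbJ(\btau^{n,k})^{-1}\int_0^1
\big(\bbJ(\btau^n+\br^k)-\bbJ(\btau^n+t\br^k)\big)\,\br^k\,{\rm d}t .
$$
Proposition~\ref{prop:Jac} yields $\|\br^{k+1}\|\le\frac12\|\br^k\|$, and
convergence follows by induction. In the Lipschitz case, the integral has norm at
most $\frac M2\|\br^k\|^2$.
\end{proof}

This completes the proof of (a), (b) and (c). The next two remarks are
complements.

\begin{rem}[dependence on the mesh]
Let $d_{K,\sig}\le d_\sig$ be the distance from $\x_K$ to the hyperplane of
$\sig$. Suppose that $d_{K,\sig}\ge\theta\,{\rm diam}\,K$ for all $K$ and
$\sig\in\Ee_K$, with $\theta>0$. The divergence theorem on $K$, applied to
$\x-\x_K$ and to $(\e\cdot(\x-\x_K))\,\e$ for any unit vector $\e$, gives
$$
\sum_{\sig\in\Ee_K}m_\sig d_{K,\sig}=d\,m_K,\qquad
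\theta\,m_K\le\sum_{\sig\in\Ee_K}m_\sig d_{K,\sig}|\e\cdot\n_{K,\sig}| .
$$
The Cauchy--Schwarz inequality then shows that $\kappa\ge\theta^2/d$. Therefore
$$
\|\bbJ(\btau)^{-1}\|\le\frac1{\alpha_\star}
\Big(1+\frac{d\,H^2}{\theta^2\dt^n}\Big),
$$
whatever the number of cells. We claim no such uniformity for the radius $\rho$,
since the modulus of continuity of $\bbJ$ depends on the mesh.
\end{rem}

\begin{rem}[parametrizations with corners]
Suppose that $s$, $u$ and $\lambda\circ s$ are only piecewise $C^2$, in the sense
that they are $C^2$ on each of finitely many closed intervals covering $\R$.
In~\eqref{eq:Newton}, use the matrix $\bbB$ built from their right derivatives at
$\btau^{n,k}$. These satisfy~\eqref{eq:abc}, so~\eqref{eq:twosided} holds. The
components of $\bbB\br^{k+1}=\bbB\br^k-\Ff_n(\btau^{n,k})+\Ff_n(\btau^n)$ are
fixed linear combinations of the remainders
$$
\varphi'(y^+)(y-y_0)-\varphi(y)+\varphi(y_0),\qquad
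\varphi\in\{s,u,\lambda\circ s\},\quad y=\tau_K^{n,k},\quad y_0=\tau_K^n .
$$
Any $y\ne y_0$ close to $y_0$ is interior to one of the intervals containing
$y_0$, so these remainders are $O(|y-y_0|^2)$. Local quadratic convergence thus
persists, even if the solution sits at a corner. An extension of this kind was
indicated in \cite[Remark 3.2]{BC17}.
\end{rem}

\subsection{Control of the error due to inexact solves}\label{ssec:inexact}

In practice the iteration is stopped at some vector $\btau_\eps^n$, which is then
used in the next time step. The residual at step $n$ becomes
$$
\Ff_{n,\eps}(\btau)=\Ff_n(\btau)+s(\btau^{n-1})-s(\btau_\eps^{n-1}),
$$
where $s$ acts componentwise. The following estimate is
\cite[Proposition 3.10]{BC17} with the factor $\alpha^\star C_3\ge1$ removed.

\begin{prop}\label{prop:inexact}
Suppose that $\btau_\eps^0=\btau^0$ and that
$\|\Ff_{n,\eps}(\btau_\eps^n)\|_1\le\eps\,\dt^n$ for $1\le n\le N$. Then
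$$
\|s(\btau_\eps^n)-s(\btau^n)\|\le\Big(\max_{K\in\Tt}m_K\Big)\,\eps\,t^n,
\qquad 0\le n\le N .
$$
\end{prop}
\begin{proof}
Let $\bv=\btau_\eps^n-\btau^n$, and write $\Ff_n(\btau_\eps^n)=\bbB\bv$
by~\eqref{eq:secant}. The identity~\eqref{eq:column} holds for any weight, and the
constant weight $1$ gives $\sum_L m_LB_{LK}\ge m_Ka_K$. As $\bbP$ has nonnegative
entries, it follows that
$\|\bbP\bv\|\le\|\bv\|-\Lambda^{-1}\sum_K m_Ka_K|v_K|$. Hence
\begin{align*}
\|s(\btau_\eps^n)-s(\btau^n)\|=\sum_K m_Ka_K|v_K|
&\le\Lambda\big(\|\bv\|-\|\bbP\bv\|\big)\le\|\Ff_n(\btau_\eps^n)\|\\
&\le\|s(\btau_\eps^{n-1})-s(\btau^{n-1})\|+\Big(\max_K m_K\Big)\eps\,\dt^n .
\end{align*}
The result follows by induction on $n$.
\end{proof}

\end{document}
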